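# Isospin constraints on generators for the SIS/DIS region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrino interaction generators were found to underestimate the mean and the dispersion of the charged hadron multiplicity in the shallow and deep inelastic region, and existing corrections do not control the neutral pions. We determine what isospin allows. For protons, we construct isospin-conserving models that reproduce any charged multiplicity distribution exactly, with an adjustable neutral pion multiplicity and proton fraction. For isoscalar targets, with arbitrary final state interactions, we prove a sharp inequality that confines the neutral pion multiplicity in terms of the charged pion means and the dispersion. At low invariant mass we give necessary and sufficient conditions on all charge channels. We find that the published default multiplicities of the GENIE low W model violate isospin, and give a repair.

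**Keywords:** neutrino interaction generator, shallow-inelastic, hadron multiplicities, isospin

## 1. Introduction

Oscillation analyses depend on generators for the number and the charges of the hadrons in each event. Bronner [1] compared NEUT, GENIE and NuWro for charged current events with hadronic invariant mass W above 1.7 GeV, the shallow and deep inelastic (SIS-DIS) region. All three fell below deuterium bubble chamber data for the mean and the dispersion of the charged multiplicity. They also disagreed with each other on the charge of the outgoing nucleon at low W.

Such a comparison does not tell whether the deficit can be removed without spoiling the neutral pions, or whether a given model is physically possible. We address these questions in three cases:

- free protons and neutrons (section 3);
- isoscalar targets such as deuterium, carbon and oxygen (section 4);
- a nucleon and a fixed number of pions, as in the low W models (section 5).

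We assume exact isospin symmetry and a current that changes neither strangeness nor charm. Hadrons are counted before their weak and electromagnetic decays. All results are analytic, and no generator was run.

## 2. Isospin and the modelling of the SIS-DIS region

Let $n_+,n_0,n_-$ be the numbers of pions of each charge and $k$ the number of negative hadrons. For neutrinos, the charged multiplicity is $n_{ch}=2k+2$ on a proton and $2k+1$ on a neutron. Let $E_{ab}$ turn a pion of charge $b$ into one of charge $a$, so that $E_{aa}=n_a$. Then

$$[E_{ab},E_{cd}]=\delta_{bc}E_{ad}-\delta_{ad}E_{cb},\qquad I_+=\sqrt2\,(E_{+0}+E_{0-})+I_+', \tag{1}$$

where $I_+'$ raises the isospin of the other particles.

**Amplitudes.** Select events by any isospin-invariant criterion, such as the lepton kinematics, W or the total number of hadrons. Collect the amplitudes for all momenta and spins into a vector $\phi$ for a proton target and $\psi$ for a neutron target, so that cross sections are squared norms. The current raises $I_3$ by one and commutes with $I_+$, hence

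$$I_3\psi=\tfrac12\psi,\qquad \phi=I_+\psi,\qquad I_+\phi=0. \tag{2}$$

This is the full content of the Wigner-Eckart theorem: $\psi$ has arbitrary parts of isospin 1/2 and 3/2, and the second fixes $\phi$. Bose symmetry adds no condition, because the amplitude can be chosen freely once the pion momenta are ordered. We call cross sections *admissible* if they come from a solution of (2).

Since $\psi-I_-\phi/3$ has isospin 1/2 and $\|I_-\phi\|^2=3\|\phi\|^2$, every selection obeys the familiar bound

$$\sigma_n\ge\sigma_p/3 . \tag{3}$$

**Mixing and dressing.** Direct sums of solutions of (2) are solutions, so admissible cross sections form a convex cone. The tensor product of a solution with an isoscalar cluster is also a solution. We use two clusters:

- the *pair*, which is $\pi^+\pi^-$ with probability 2/3 and $\pi^0\pi^0$ with probability 1/3;
- the antisymmetric *triplet*, which is always $\pi^+\pi^0\pi^-$.

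**GENIE.** In the configuration of [1], only the low W AGKY model [2] is used between 1.7 and 2.3 GeV. It draws the total number of hadrons $m$ from

$$P(m)\propto \frac{c^{\,cm/\bar m}}{\Gamma(cm/\bar m+1)},\qquad \bar m=1.5\left[\alpha+\beta\ln (W^2/\mathrm{GeV}^2)\right]. \tag{4}$$

The default values of $(\alpha,\beta,c)$ are $(0.40,1.42,7.93)$ for $\nu p$ and $(-0.20,1.42,5.22)$ for $\nu n$ [2,3]. The nucleon is a proton with probability 2/3 for $\nu p$ and 1/2 for $\nu n$. Charged pions are then added to balance the charge. With strange particles switched off, the remaining hadrons are pairs as above, plus one $\pi^0$ if their number is odd.

## 3. Charged hadron multiplicities on free nucleons

Consider final states made of one nucleon and pions. Let $H_p(k)$ and $H_n(k)$ be the distributions of $k$ on the two targets, with finite means, and let $R=\sigma_n/\sigma_p$. On the proton target, let $f$ be the fraction of outgoing nucleons that are protons, and put

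$$\delta=\langle n_0\rangle-\langle k\rangle=\langle n_0\rangle-\tfrac12\langle n_{ch}\rangle+1 .$$

**Result 1.** *Let $\mathcal K$ be the quadrilateral in the $(f,\delta)$ plane with vertices $(1,0)$, $(1,1)$, $(\frac13,\frac43)$ and $(\frac15,\frac15)$.*

*(a) Every $H_p$, together with every point of $\mathcal K$, is reproduced exactly by an admissible model.*

*(b) The model can also reproduce any $R$ and $H_n$ such that, for all $k$,*

$$3R\,H_n(k)\ \ge\ \left(1-\tfrac{2\delta}3\right)H_p(k)+\tfrac{2\delta}3\,H_p(k-1),\qquad H_p(-1)=0. \tag{5}$$

*(c) No point outside $\mathcal K$ is compatible with every $H_p$.*

**Proof.** We first find all states $\phi$ with $N$ pions and no $\pi^-$. Write $\phi=|p\rangle A+|n\rangle B$, where $A$ contains one $\pi^+$ and $B$ contains two. The condition $I_+\phi=0$ becomes

$$B=-\sqrt2\,E_{+0}A,\qquad E_{+0}^2A=0 .$$

Regard $(\pi^+,\pi^0)$ as a spin 1/2 doublet with raising operator $E_{+0}$. Then $A$ has spin projection $M=1-N/2$, and its spin $S$ must be $M$ or $M+1$, with $|M|\le S\le N/2$. For each such component,

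$$\|B\|^2=2(S-M)(S+M+1)\|A\|^2,\qquad \langle n_0\rangle=N-2+f .$$

There are exactly four possibilities:

| $N$ | $S$ | $\Vert B\Vert^2/\Vert A\Vert^2$ | $f$ | $\langle n_0\rangle$ |
|---|---|---|---|---|
| 1 | 1/2 | 0 | 1 | 0 |
| 2 | 0 | 0 | 1 | 1 |
| 2 | 1 | 4 | 1/5 | 1/5 |
| 3 | 1/2 | 2 | 1/3 | 4/3 |

Components with different $N$ or $S$ do not interfere in $f$ or $\langle n_0\rangle$. The states without $\pi^-$ therefore fill $\mathcal K$ exactly. Taking $H_p$ concentrated at $k=0$ proves (c).

For (a), take a normalized state $\phi_0$ without $\pi^-$ at the required point of $\mathcal K$, and dress it with $k$ triplets with probability $H_p(k)$. This gives the required distribution. It adds $\langle k\rangle$ to $\langle n_0\rangle$, so $f$ and $\delta$ are unchanged.

For (b), the neutron partner of $\phi_0$ is $I_-\phi_0/3$, of squared norm 1/3. Its component containing a $\pi^-$ is $\sqrt2E_{-0}\phi_0/3$. By (1), $\|E_{-0}\phi_0\|^2=\delta$, so the partner has $k=1$ with probability $2\delta/3$ and $k=0$ otherwise. After dressing, it supplies one third of the right side of (5) to $RH_n(k)$.

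By (5), the remainder is nonnegative. We supply it with the isospin 1/2 nucleon-pion state, dressed with triplets in the required proportions. That state has $k=0$ and contributes nothing on the proton. ∎

Pairs can replace the triplets. If $G(z)$ is the generating function of the required distribution of $k$, draw the number of pairs from $G\big((3z-1)/2\big)$, provided its coefficients are nonnegative. Pairs also have $\langle n_0\rangle=\langle k\rangle$, so $\delta$ is unaffected.

When $k\le K$ on both targets, the construction needs at most $3K+3$ pions, or $2K+3$ with pairs. If W is too low for this, the test of section 5.1 should be used instead.

Earlier corrections achieved part of this. The PYTHIA tune of Katori and Mandalia [4] improved the mean, but not the dispersion, and slightly worsened the neutral pions. The GENIE tune [3] was fitted to means only. The reweighting of Bronner and Hartz [5] matches the mean and the dispersion, but its effect on neutral hadrons was left unchecked [1].

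The conflict between charged and neutral data has been attributed to an isospin rule $\langle n_++n_-\rangle:\langle n_0\rangle=2:1$ [4,6]. That rule corresponds to $\delta=1-f/2$. At $f=2/3$ it gives $\delta=2/3$, whereas Result 1 allows all of $1/12\le\delta\le7/6$. The neutral multiplicity can thus be lowered by 7/12 of a pion, or raised by 1/2, with the entire charged distribution held fixed. This statement concerns the charge content only, not the momentum spectra.

## 4. Multiplicities on isoscalar targets

We now bound how far the neutral multiplicity can move. On a target of isospin zero, the final state satisfies $I_3\phi=\phi$ and $I_+\phi=0$, whatever the final state interactions. This covers deuterium with its rescattering, carbon and oxygen. It also covers the sum of the free proton and neutron samples: attach an unobserved doublet to the vectors in (2) and take $\phi\otimes\!\downarrow-\,\psi\otimes\!\uparrow$.

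Any hadrons may be produced. If Σ hyperons or their antiparticles are present, we count them with the pions of the same charge. All other hadrons entering $k$ then belong to isospin singlets or doublets. Let $D_-^2$ be the variance of $k$.

**Result 2.** *For neutrino scattering on an isoscalar target,*

$$\boxed{\ \big(2\langle n_0\rangle-\langle n_+\rangle-\langle n_-\rangle\big)^2\ \le\ \langle n_+\rangle-\langle n_-\rangle+14\,D_-^2\ } \tag{6}$$

*Equality is attained at arbitrarily large $D_-$, for both signs of the bracket. For antineutrinos the same holds with $\langle n_-\rangle-\langle n_+\rangle$ on the right.*

**Proof.** Normalize $\phi$, and put $Q=2n_0-n_+-n_-$, $q=\langle Q\rangle$ and $\tau=\langle n_+-n_-\rangle$. Write $\mathrm{ad}\,X=[I_+,X]$. Equation (1) gives

$$\mathrm{ad}^2k=2E_{+-},\quad \mathrm{ad}\,E_{+-}=0,\quad \mathrm{ad}^2E_{-+}=-2Q,\quad \mathrm{ad}^4E_{-+}=24E_{+-}. \tag{7}$$

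Singlets and doublets drop out of the first identity. Because $I_+\phi=0$, we have $I_+^sX\phi=(\mathrm{ad}^sX)\phi$ for any operator $X$.

The vector $\chi=E_{+-}\phi$ has $I_3=3$ and $I_+\chi=0$, so it has isospin 3. Put $e=\|\chi\|$. The usual ladder normalizations give

$$\|I_-^2\phi\|^2=4,\qquad \|I_-^2\chi\|^2=60e^2,\qquad \|I_-^4\chi\|^2=8640e^2 .$$

First, the vector $(k-\langle k\rangle)\phi$ has norm $D_-$. By (7), its scalar product with $I_-^2\chi$ is $2e^2$. The Cauchy-Schwarz inequality gives

$$e^2\le15D_-^2. \tag{8}$$

Second, $[E_{+-},E_{-+}]=n_+-n_-$ implies that $E_{-+}\phi$ has squared norm $e^2+\tau$. By (7), its scalar products with $I_-^2\phi$ and $I_-^4\chi$ are $-2q$ and $24e^2$. These two vectors have different isospins and are orthogonal. Bessel's inequality therefore gives

$$e^2+\tau\ \ge\ q^2+\frac{e^2}{15}. \tag{9}$$

If $e=0$, the vectors built from $\chi$ are simply omitted. Equations (8) and (9) yield $q^2\le\tau+\frac{14}{15}e^2\le\tau+14D_-^2$, which is (6). For antineutrinos, exchange $I_+$ with $I_-$ and $E_{+-}$ with $E_{-+}$, using $[I_-,[I_-,k]]=2E_{-+}$.

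For equality, leave the isospin of the target unchanged and produce $2j+1$ pions in the symmetric state

$$a_+^\dagger\big(a_0^{\dagger2}-2a_+^\dagger a_-^\dagger\big)^j|0\rangle ,$$

where $a^\dagger$ creates a pion. This state has isospin one and is familiar from the classification of Pais [7]. With $l=j-k=n_0/2$, the probability of $l$ is proportional to $(j-l+1)\binom{2l}{l}4^{-l}$. This is the beta-binomial law with parameters $(j;\frac12,2)$, so

$$\langle l\rangle=\frac j5,\qquad D_-^2=\frac{4j(2j+5)}{175},\qquad \tau=1,\qquad q=-1-\frac{4j}5 .$$

Hence $q^2-\tau=8j(2j+5)/25=14D_-^2$ for every $j\ge0$.

For the other sign, replace each $\pi^+$, $\pi^0$, $\pi^-$ in this state by the antisymmetric two-pion state $\pi^+\pi^0$, $\pi^+\pi^-$, $\pi^0\pi^-$ respectively. These again form an isovector. The replacement reverses $Q$, preserves $\tau$ and sends $k$ to $2j-k$. ∎

The proof is unchanged if particles are counted only in a momentum region common to all charges. It is also unchanged if an isospin-invariant quantity is subtracted from $k$. In a generator, $D_-^2$ can therefore be replaced by the average variance at fixed W and fixed total multiplicity, which is never larger.

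Isospin bounds on mean neutral fractions are due to Llewellyn Smith and Pais [8] and to Chacón, Moshinsky and Winternitz [9]. They allow $q$ to grow in proportion to the multiplicity. Devenish *et al.* [10] bounded two-particle correlations in the purely pionic states of $e^+e^-$ annihilation, and theirs is the closest work we know. To our knowledge, the relation (6) for arbitrary accompanying hadrons is new.

It gives the 2:1 rule a precise form. If $D_-^2$ grows at most linearly with the mean multiplicity, then $|q|$ grows at most as its square root, and the ratio must approach 2:1. A lasting departure from that ratio requires a dispersion proportional to the mean. For distributions that broad, (6) complements the older bounds and need not be tighter than them.

## 5. Low W models

### 5.1 Allowed cross sections for the charge channels

Consider a nucleon and $N$ pions. A channel $\gamma$ is specified by the nucleon charge and $n_0$, and $\Pi_\gamma$ denotes its projector. We use the classes of Pais [7], which Rougé [11] applied to τ decays. Here two targets must be described together, including the interference between total isospins 1/2 and 3/2.

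A class is a partition $N_1\ge N_2\ge N_3\ge0$ of $N$. Its $U(3)$ representation consists of the polynomials of degree $\lambda=N_1-N_2$ in an isovector $\mathbf x$ and degree $\mu=N_2-N_3$ in an isovector $\mathbf y$, modulo multiples of $\mathbf x\cdot\mathbf y$. On these polynomials,

$$n_0=N_2+x_3\partial_{x_3}-y_3\partial_{y_3},$$

$$(g,h)=\sum_{s=0}^{\min(\lambda,\mu)}\frac{(-1)^s(\lambda+\mu+1-s)!}{s!\,(\lambda+\mu+1)!}\,(\Delta^sg,\Delta^sh)_F . \tag{10}$$

Here $\Delta=\partial_{\mathbf x}\cdot\partial_{\mathbf y}$. In $(\,,)_F$ the monomials are orthogonal, with squared norm equal to the product of the factorials of their exponents. Equation (10) is the $F$-product of the traceless parts of $g$ and $h$.

Let $T$ be the isospin of the pions, $\mathbf z=\mathbf x\times\mathbf y$, and $x_+=x_1+ix_2$, with $y_+$ and $z_+$ defined likewise. A complete set of highest weight states with $T\le2$ is [12]:

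| $\lambda,\mu$ | $T=0$ | $T=1$ | $T=2$ |
|---|---|---|---|
| even, even | $1$ | none | $x_+^2,\ y_+^2$ |
| odd, even | none | $x_+$ | $y_+z_+$ |
| even, odd | none | $y_+$ | $x_+z_+$ |
| odd, odd | none | $z_+$ | $x_+y_+$ |

Each entry is multiplied by powers of $\mathbf x^2$ and $\mathbf y^2$ to reach degree $(\lambda,\mu)$, and is omitted if that is impossible. From an entry $g$ we form:

- $|p\rangle g$, if $T=0$;
- $|n\rangle g$ and $|p\rangle T_-g$, if $T=1$;
- $|p\rangle T_-^2g-3|n\rangle T_-g$, if $T=2$.

This gives at most three vectors $\psi_i$ per class.

**Result 3.** *For any $N$, the channel cross sections on protons and neutrons are admissible if and only if*

$$\sigma_n(\gamma)=\sum_{\rm classes}\sum_{ij}\rho_{ij}(\psi_i,\Pi_\gamma\psi_j),\qquad \sigma_p(\gamma)=\sum_{\rm classes}\sum_{ij}\rho_{ij}(I_+\psi_i,\Pi_\gamma I_+\psi_j), \tag{11}$$

*with one positive semidefinite matrix $\rho$, of size at most 3, for each class.*

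**Proof.** By Schur-Weyl duality, the isospin space of $N$ pions is a sum over classes of a $U(3)$ representation times a representation of the permutation group. Neither $I_+$ nor $\Pi_\gamma$ acts on the second factor.

Total isospin 1/2 arises once from each $T=0$ or $T=1$ multiplet, and 3/2 once from each $T=1$ or $T=2$ multiplet. The $\psi_i$ are independent, satisfy $I_+^2\psi_i=0$, and match this count. The general solution of (2) is thus $\psi=\sum\psi_i\otimes\xi_i$, where the $\xi_i$ are arbitrary vectors describing permutation symmetry, momenta and spins.

This gives (11) with $\rho_{ij}=(\xi_i,\xi_j)$. Conversely, every positive semidefinite matrix has this form. ∎

At given W only finitely many $N$ occur. Given the charged multiplicity distributions and $R$, the exact range of the proton fraction or of the neutral multiplicity is therefore a finite semidefinite problem with explicit coefficients.

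### 5.2 Proton and pion fractions in the AGKY model

Let $r$ be the ratio of the neutron and proton cross sections for $N$ pions.

**Result 4.** *With strange particles switched off, the AGKY charge rules are admissible for every $N$ when $3/8\le r\le7$. They are never admissible when $r<1/3$.*

**Proof.** The second statement is (3). For the first, convexity reduces the problem to $r=3/8$ and $r=7$. The rules for $N\ge4$ are those for $N-2$ dressed with a pair, so it suffices to treat $N\le3$.

Within a class, with normalized pion states $|T,T_3\rangle$, the solutions of (2) are

$$\psi=s|p\rangle|0,0\rangle+u|p\rangle|1,0\rangle+v|n\rangle|1,1\rangle+t\Big(|n\rangle|2,1\rangle-\sqrt{\tfrac23}\,|p\rangle|2,0\rangle\Big),$$

$$\phi=b|p\rangle|1,1\rangle+t\big(2|n\rangle|2,2\rangle-|p\rangle|2,1\rangle\big),\qquad b=\sqrt2u+v .$$

The coefficients are vectors like the $\xi_i$. We may take them real, and squares denote squared norms. We set $\sigma_p=1$.

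*One pion.* We need $b^2=1$ and $u^2=v^2=r/2$. The triangle $b=\sqrt2u+v$ closes for $6-4\sqrt2\le r\le6+4\sqrt2$, which contains both endpoints.

*Two pions.* With $w=s/\sqrt3+2t/3$, the cross sections and the AGKY values are:

| Target | Channel | Cross section | AGKY |
|---|---|---|---|
| $p$ | $p\pi^+\pi^0$ | $b^2+t^2$ | $2/3$ |
| $p$ | $n\pi^+\pi^+$ | $4t^2$ | $1/3$ |
| $n$ | $n\pi^+\pi^0$ | $v^2+t^2$ | $r/2$ |
| $n$ | $p\pi^0\pi^0$ | $w^2$ | $r/6$ |
| $n$ | $p\pi^+\pi^-$ | $u^2+2(w-t)^2$ | $r/3$ |

The first four rows fix the lengths of $b,t,v,w$. The angles between $b$ and $v$ and between $w$ and $t$ remain free, and antiparallel vectors make the last cross section exceed $r/3$. The last row can therefore be met if parallel vectors give at most $r/3$, that is, if

$$\big(\sqrt7-\sqrt{6r-1}\big)^2+4\big(\sqrt{2r}-1\big)^2\le8r .$$

At the two endpoints this reads $2.41\le3$ and $44.2\le56$.

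*Three pions.* The class $(3,0,0)$ carries $u,v,b$, the class $(2,1,0)$ carries $u',v',b',t$, and the class $(1,1,1)$ carries $s$. Then:

| Target | Channel | Cross section | AGKY |
|---|---|---|---|
| $p$ | $p\pi^+\pi^+\pi^-$ | $\frac45b^2+\frac12(b'-t)^2$ | $4/9$ |
| $p$ | $p\pi^+\pi^0\pi^0$ | $\frac15b^2+\frac12(b'+t)^2$ | $2/9$ |
| $p$ | $n\pi^+\pi^+\pi^0$ | $4t^2$ | $1/3$ |
| $n$ | $n\pi^+\pi^+\pi^-$ | $\frac45v^2+\frac12(v'+t)^2$ | $r/3$ |
| $n$ | $n\pi^+\pi^0\pi^0$ | $\frac15v^2+\frac12(v'-t)^2$ | $r/6$ |
| $n$ | $p\pi^0\pi^0\pi^0$ | $\frac35u^2$ | $r/6$ |
| $n$ | $p\pi^+\pi^-\pi^0$ | $\frac25u^2+u'^2+\frac23t^2+s^2$ | $r/3$ |

The first five rows are satisfied by $t^2=1/12$ and the following choices.

- For $r=3/8$: $b^2=\frac{143}{324}$, $v^2=\frac{89}{1296}$, $b'^2=\frac{23}{162}$, $v'=\frac12b'$ and $b'\cdot t=\frac{23}{1080}$.
- For $r=7$: $b^2=\frac{10}{27}$, $v^2=\frac{35}{18}$, $b'^2=\frac{23}{108}$ and $v'^2=\frac{53}{36}$, with $b'$ and $v'$ parallel to each other and orthogonal to $t$.

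The sixth row requires $(b-v)^2=5r/9$. This is 0.208 and 3.89 in the two cases, inside the ranges $[0.162,0.858]$ and $[0.62,4.01]$ obtained by varying the angle between $b$ and $v$.

The last row can be met by a choice of $s$ if $(b'-v')^2\le(4r-1)/9$. This reads $0.035\le0.056$ and $0.57\le3$. ∎

### 5.3 Multiplicity distributions in the AGKY model

Since $r=R\,P_n/P_p$, it remains to evaluate (4). We normalize it over $2\le m\le1+(W-m_N)/m_\pi$, where $m_N$ is the nucleon mass, and put $N=m-1$. Stirling's series gives:

| W (GeV) | | $N=1$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| 1.70 | $P_p$ | 0.333 | 0.405 | 0.203 | 0.0520 | 0.0078 | |
| | $P_n$ | 0.654 | 0.286 | 0.0536 | 0.0053 | 0.00031 | |
| | $P_n/P_p$ | 1.97 | 0.708 | 0.265 | 0.102 | 0.040 | |
| 1.85 | $P_p$ | 0.236 | 0.368 | 0.263 | 0.104 | 0.0255 | 0.0042 |
| | $P_n$ | 0.498 | 0.351 | 0.122 | 0.0248 | 0.0033 | 0.00030 |
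| | $P_n/P_p$ | 2.11 | 0.955 | 0.465 | 0.239 | 0.128 | 0.071 |

At 1.70 GeV, events with five or more hadrons have probability 0.0598 on protons and 0.0056 on neutrons. **The default multiplicities therefore violate (3) for every $R<3.5$**, whatever the species and charges assigned to the hadrons. At 1.85 GeV, events with six or more hadrons violate it for every $R<2.7$. We quote these sums so as not to rely on the last open channel alone, where pion mass differences matter most.

For the valence quark value $R=2$, Result 4 decides every entry of the table. The last two multiplicities at each W are forbidden, and all the others are admissible.

The factor 1.5 in (4) contributes to the problem. It turns the difference of 0.6 in $\langle n_{ch}\rangle$ between the targets into a difference of 0.9 in $\bar m$. Yet at equal $N\ge2$, the charge rules already produce a difference in $\langle n_{ch}\rangle$ of 1/3 for even $N$ and 5/9 for odd $N$. The extra charge of the proton is thus counted twice.

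A repair is to raise $P_n$ to $3P_p/(8R)$ wherever it is smaller, taking the probability from $N=1$. At 1.70 GeV with $R=2$, this doubles the neutron rate for $N\ge4$ and moves 0.56% of the neutron events. Every $r$ then lies in $[3/8,7]$, so the repaired model is admissible with its charge rules intact. By (3), any repair that keeps $R$ and $P_p$ must move at least 0.44%.

These statements concern the published algorithm and its default parameters. We have not evaluated NEUT, NuWro or the retuned parameters of [3].

## 6. Summary

The deficit in mean and dispersion reported in [1] can be removed exactly on protons, and on neutrons under condition (5), in a model that conserves isospin and leaves the neutral pion multiplicity adjustable. The range of adjustment that is available for every charged distribution is exactly the quadrilateral $\mathcal K$. On isoscalar targets, the sharp inequality (6) limits the neutral multiplicity of any model, including its final state interactions.

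At low W, equation (11) describes all admissible charge channel cross sections. The charge rules of GENIE pass this test over a wide range, while its default multiplicity distributions fail at high multiplicity and can be repaired by a small change. The differences in $Q^2$ and in leading pion momentum found in [1] are not addressed by these results.
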